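\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref,booktabs}
\usepackage[utf8]{inputenc}

\providecommand{\FF}{\mathbb{F}}
\providecommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Boolean degree 1 functions on Grassmann graphs over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Filmus and Ihringer that, for
  $q \in \{2,3,4,5\}$, $n \geq 5$ and $k, n-k \geq 2$, the Grassmann graph $J_q(n,k)$
  carries only trivial Boolean degree $1$ functions.
  Earlier proofs start from the classification of Cameron--Liebler line classes over these fields.
  Here that classification is replaced by one quadratic identity, which the point weights of a
  Boolean degree $1$ function on $J_q(5,3)$ satisfy on every line.
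  The proof is self-contained and needs no computer.
\end{abstract}

\section{Introduction}

A basic fact in the analysis of Boolean functions is that a $0,1$-valued function of degree $1$
on the hypercube depends on at most one coordinate. The corresponding question for vector spaces
goes back to Cameron and Liebler~\cite{CL}, and it is much harder.

The vertices of the \emph{Grassmann graph} $J_q(n,k)$ are the $k$-spaces of $V = \FF_q^n$.
Subspaces of dimension $1$, $2$, $3$ and $n-1$ are \emph{points}, \emph{lines}, \emph{planes} and
\emph{hyperplanes}. For a point $p$, a hyperplane $\pi$ and a $k$-space $K$, put
$p^+(K) = 1_{p \in K}$ and $\pi^+(K) = 1_{K \subseteq \pi}$, and let $p^- = 1-p^+$ and $\pi^- = 1-\pi^+$.
A \emph{Boolean degree $1$ function} is a $0,1$-valued function of the form $c + \sum_p c_p p^+$
with real coefficients. For $k=2$ these functions are also called \emph{Cameron--Liebler line classes}.
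We say that $f$ is \emph{trivial} if $f$ or $1-f$ equals $1$, $p^+$, $\pi^+$, or $p^+ \lor \pi^+$
with $p \notin \pi$. Our subject is the main result of~\cite{FI}:

\begin{theorem}[Filmus and Ihringer]\label{thm:main}
  Suppose that $k, n-k \geq 2$, and that either $n \geq 5$ and $q \in \{2,3,4,5\}$, or $(n,q) = (4,2)$.
  Then every Boolean degree $1$ function on $J_q(n,k)$ is trivial.
\end{theorem}

The original proof has two parts. The case $k=2$ is quoted from Drudge~\cite{Drudge} for $q=2,3$,
from Gavrilyuk and Mogilnykh~\cite{GMo} for $q=4$, and from Gavrilyuk and Matkin~\cite{GMa,Matkin} for $q=5$.
These works treat the fields separately, and have to deal with the non-trivial examples
that exist on $J_q(4,2)$ for $q = 3,4,5$. The general case then follows by an induction with many cases.

Later, Ihringer~\cite{Ihringer} used Ramsey theory to prove triviality for every $q$ when $n$ is very large.
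In an exposition of that result, Filmus~\cite{Filmus} replaced the induction of~\cite{FI} by a more direct one,
which propagates the type of a restriction along paths in a Grassmann graph, and he also reproved the case $q=2$.
For $q = 3,4,5$, all proofs of Theorem~\ref{thm:main} known to us still depend on \cite{Drudge,GMo,GMa,Matkin}.

\smallskip

The proof below assumes none of these results. Its main idea is to start from $J_q(5,3)$ rather than from
the isomorphic graph $J_q(5,2)$. The function is then given by weights on the points such that every
\emph{plane} has total weight $0$ or $q^2$. This forces a quadratic relation between the $q+1$ weights
on every \emph{line} (Lemma~\ref{lem:identity}). The relation shows first that we may take the weights to be
integers, and then that at most one weight lies outside $\{0,1\}$.
This property can be tested on pairs of points, so the induction on $n$ takes one paragraph.

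Several ingredients come from earlier work. Recognizing trivial functions by their weights is due to
Ihringer~\cite{Ihringer}, and Lemma~\ref{lem:basic} adapts an argument given for $k=2$ in~\cite{Ihringer}
and \cite[\S3]{Filmus}. Induction by restriction to subspaces appears in~\cite{Drudge} and \cite[\S4]{Filmus}.
Quadratic relations and congruences were used for $J_q(4,2)$ by Gavrilyuk and Mogilnykh~\cite{GMo} and by
Gavrilyuk and Metsch~\cite{GMe}. We have not found the line identity in the literature.

\smallskip

Section~\ref{sec:prelim} introduces the weights. Sections~\ref{sec:four} and~\ref{sec:five} contain the
base cases $n=4$ and $n=5$, and Section~\ref{sec:higher} contains the induction.

\section{Preliminaries}\label{sec:prelim}

Throughout, $2 \leq k < n$ and $[m]_q = (q^m-1)/(q-1)$. If $x$ is a real function on the points and $X$ is a
subspace, then $x(X)$ denotes the sum of $x(p)$ over the points $p \in X$.

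\subsection{Weights}

Since $\sum_p p^+ = [k]_q$ is constant, every degree $1$ function $f$ on $J_q(n,k)$ can be written as
\[
  f(K) = w(K)/q^{k-1}
\]
for a real function $w$ on the points. We call $w(p)$ the \emph{weight} of $p$.

\begin{lemma}\label{lem:diff}
  Let $f$ be a Boolean degree $1$ function on $J_q(n,k)$. Then $w$ is determined by $f$, and for any two
  points $a, b$ the difference $w(a)-w(b)$ is an integer of absolute value at most $q^{k-1}$.
\end{lemma}
\begin{proof}
  Let $S$ be a $(k+1)$-space through $a$ and $b$. A point of $S$ lies in $[k]_q$ of the $k$-spaces of $S$,
  and two distinct points lie in $[k-1]_q$ of them. As $[k]_q - [k-1]_q = q^{k-1}$,
  \begin{equation}\label{eq:star}
    \sum_{K:\, a \in K \subseteq S} f(K) = w(a) + [k-1]_q \, \frac{w(S)}{q^{k-1}}.
  \end{equation}
  Subtract the same equation for $b$. The $k$-spaces through both points cancel, so $w(a)-w(b)$ is a
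  difference of two sums of $q^{k-1}$ values of $f$ each. This gives the second claim. It also determines $w$
  up to an additive constant, which is fixed by any one value of $f$.
\end{proof}

In particular, all weights have the same residue modulo $1$.

\subsection{Trivial functions}

We call the following four kinds of functions \emph{basic}. Their weights are as listed, because a $k$-space
not contained in $\pi$ has exactly $q^{k-1}$ points outside $\pi$.
\begin{center}
\begin{tabular}{lcccc} \toprule
  $f$ & $0$ & $p^+$ & $\pi^-$ & $\pi^- - p^+$, where $p \notin \pi$ \\ \midrule
  $w$ & $0$ & $q^{k-1} 1_p$ & $1_{V \setminus \pi}$ & $1_{V \setminus \pi} - q^{k-1} 1_p$ \\ \bottomrule
\end{tabular}
\end{center}
A function $f$ is trivial precisely when $f$ or $1-f$ is basic. Passing from $f$ to $1-f$ replaces $w$ by
$q^{k-1}/[k]_q - w$, and $0 < q^{k-1}/[k]_q < 1$. Hence, \emph{a trivial function is basic if and only if its
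weights are integers.}

The map $K \mapsto K^\perp$, taken with respect to the standard bilinear form, identifies $J_q(n,k)$ with
$J_q(n,n-k)$ and interchanges the functions $p^+$ with the functions $\pi^+$. By the table, $\pi^+$ has degree $1$.
So for $k, n-k \geq 2$ this \emph{duality} preserves both degree $1$ and triviality.

Call a point \emph{heavy} if its weight is neither $0$ nor $1$.

\begin{lemma}\label{lem:basic}
  A Boolean degree $1$ function $f$ on $J_q(n,k)$ is basic if and only if the following hold:
  \begin{enumerate}[(a)]
    \item $w(\ell) \in q\ZZ$ for every line $\ell$.
    \item There is at most one heavy point, and if there is one, then its weight is $q^{k-1}$ or $1-q^{k-1}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Necessity can be read off the table. Conversely, by (b) we can write $w = w_0 + \varepsilon q^{k-1} 1_p$,
  where $w_0$ is $0,1$-valued and either $\varepsilon = 0$, or $\varepsilon = 1$ and $w_0(p) = 0$,
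  or $\varepsilon = -1$ and $w_0(p) = 1$. By (a), $w_0(\ell) \in \{0,q\}$ for every line $\ell$.
  So the zero set of $w_0$ contains either exactly one point or all points of each line.
  It is therefore a subspace that meets every line, that is, $V$ or a hyperplane $\pi$.

  In the first case $f$ is $0$ or $p^+$. In the second case $f = \pi^- + \varepsilon p^+$.
  Here $\varepsilon \neq 1$, as otherwise $f(K) = 2$ whenever $p \in K \nsubseteq \pi$.
  If $\varepsilon = -1$, then $p \notin \pi$. Hence, $f$ is basic.
\end{proof}

To detect heavy points we use the function
\[
  g(p) = w(p)\,(w(p)-1).
\]
If the weights are integers, then $g$ is at least $2$ on the heavy points and vanishes elsewhere.

\section{Grassmann graphs in dimension four}\label{sec:four}

The smallest case shows the plan of the proof: first make the weights integral, then bound $g(V)$.

\begin{theorem}\label{thm:four}
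  Every Boolean degree $1$ function $f$ on $J_2(4,2)$ is trivial.
\end{theorem}
\begin{proof}
  There are $35$ lines, and $7$ of them pass through each point. So every function $x$ on the points satisfies
  \begin{equation}\label{eq:four}
    \sum_\ell x(\ell)^2 = x(V)^2 + 6 \sum_p x(p)^2.
  \end{equation}
  The three weights on a line sum to $0$ or $2$, so their common residue modulo $1$ is $0$, $1/3$ or $2/3$.
  Complementing $f$ interchanges $0$ and $2/3$. If the residue is $1/3$, then $x = w - 1/3$ is integral and
  $x(\ell) = \pm 1$ for all $\ell$, so \eqref{eq:four} gives $x(V)^2 \equiv 35 \equiv 2 \pmod 3$, which is impossible.
  Hence, we can assume that $w$ is integral.

  Now take $x = w$. As $w(\ell)^2 = 2w(\ell)$, the left-hand side of \eqref{eq:four} is $14w(V)$.
  Thus $6g(V) = w(V)(8-w(V)) \leq 16$. So there is at most one heavy point, and its weight is $2$ or $-1$.
  By Lemma~\ref{lem:basic}, $f$ is basic.
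\end{proof}

\section{Grassmann graphs in dimension five}\label{sec:five}

This section proves the following result.

\begin{theorem}\label{thm:five}
  If $q \in \{2,3,4,5\}$, then every Boolean degree $1$ function on $J_q(5,3)$ is trivial.
\end{theorem}

Fix such a function $f$, so that $w(P) = q^2 f(P) \in \{0,q^2\}$ for every plane $P$. Put
\[
  N = q^2+q+1, \qquad T = w(V), \qquad t(\ell) = w(\ell)/q \quad \text{for a line } \ell.
\]

\subsection{The line identity}

\begin{lemma}\label{lem:identity}
  Every line $\ell$ satisfies
  \begin{equation}\label{eq:line}
    g(\ell) = q(q+1)\, t(\ell)\,(t(\ell)-1).
  \end{equation}
  Furthermore,
  \begin{equation}\label{eq:total}
    g(V) = T(q^4-T)/q^2 \leq q^6/4.
  \end{equation}
\end{lemma}
\begin{proof}
  In a plane $P$, each point lies on $q+1$ lines and each pair of points on one line. Hence,
  \[
    \sum_{\ell \subseteq P} q\, t(\ell)(t(\ell)-1)
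    = \frac{1}{q} \Bigl( w(P)^2 + q \sum_{p \in P} w(p)^2 \Bigr) - (q+1)\, w(P)
    = g(P) + \frac{w(P)(w(P)-q^2)}{q} = g(P).
  \]
  Also $\sum_{\ell \subseteq P} g(\ell) = (q+1)\, g(P)$. So the difference $D(\ell)$ of the two sides
  of \eqref{eq:line} sums to zero over the lines of any plane.

  It follows that $D = 0$ (this is a special case of a theorem of Kantor~\cite{Kantor}). Indeed, two distinct lines
  either share one point and one plane, or share neither, while a single line has $q+1$ points and lies in
  $q^2+q+1$ planes. Expanding the squares therefore gives
  \[
    0 = \sum_P \Bigl( \sum_{\ell \subseteq P} D(\ell) \Bigr)^2
      = \sum_p \Bigl( \sum_{\ell \ni p} D(\ell) \Bigr)^2 + q^2 \sum_\ell D(\ell)^2.
  \]

  For \eqref{eq:total}, sum $w(P)^2 = q^2 w(P)$ over all planes. There are $(q^2+1)N$ planes through a point
  and $N$ planes through two distinct points. After dividing by $N$ we get
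  $T^2 + q^2 \sum_p w(p)^2 = q^2(q^2+1)T$, that is, $q^2 g(V) = T(q^4-T)$.
\end{proof}

\subsection{Integrality}

\begin{lemma}\label{lem:integral}
  After replacing $f$ by $1-f$ if necessary, all $w(p)$ and all $t(\ell)$ are integers.
\end{lemma}
\begin{proof}
  Write $w = \theta + x$, where $\theta$ is a constant and $x$ is integral (Lemma~\ref{lem:diff}).
  Take a point $p$, a line $\ell$ and a $4$-space $S$ with $p \in \ell \subseteq S$, and put $\sigma = w(S)/q^2$.
  Sum $f$ over all planes of $S$, over those through $\ell$, and over those through $p$.
  Counting as in \eqref{eq:star}, the three sums are
  \[
    N\sigma, \qquad t(\ell) + \sigma, \qquad w(p) + (q+1)\sigma,
  \]
  so these numbers are integers. Modulo $1$ we thus have $\theta \equiv -(q+1)\sigma$ and
  $q\theta \equiv (1-N)\sigma \equiv \sigma \equiv -t(\ell)$. Hence,
  \begin{equation}\label{eq:residues}
    j := N\theta \in \ZZ \qquad \text{and} \qquad t(\ell) + q\theta \in \ZZ \quad \text{for all lines } \ell.
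  \end{equation}
  In particular, it suffices to arrange that $N \mid j$.

  Identity \eqref{eq:line} can be written as $(q+1)w(\ell)^2 - q\sum_{p \in \ell} w(p)^2 - q^2 w(\ell) = 0$.
  Substituting $w = \theta + x$ and dropping the terms without $\theta$, which are integers, we find
  \[
    (q+1)\,\theta\,(N\theta - q^2) + 2N\theta\, x(\ell) \in \ZZ.
  \]
  As $N\theta = j$ is an integer and $q+1$ is coprime to $N$, this says that
  \[
    N \mid j(j-q^2).
  \]
  Complementing $f$ replaces $j$ by $q^2-j$. For $q = 2,3,5$ the number $N = 7,13,31$ is prime, and we are done.

  For $q=4$ we have $N = 21$. We can assume that $7 \mid j$, and we know that $j \equiv 0,1 \pmod 3$.
  So it remains to exclude $j \equiv 7 \pmod{21}$. In that case $s(\ell) := t(\ell) + 1/3$ is an integer
  by \eqref{eq:residues}. We estimate the average of $s(s-2)$ over all lines in two ways.

  We have $s(\ell) \neq 1$, since otherwise \eqref{eq:line} gives $g(\ell) = -40/9$, whereas $g \geq -1/4$ at each
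  of the five points of $\ell$. So $s(s-2) \geq 0$ on every line, and $s(s-2) \geq 3$ if $s$ is odd.
  The values of $s$ on the $21$ lines of a plane $P$ sum to $5w(P)/4 + 7 = 20f(P) + 7$, so one of them is odd.
  Averaging over all planes, the average of $s(s-2)$ is at least $3/21 = 1/7$.

  On the other hand, \eqref{eq:line} gives $s(s-2) = t(t-1) - t/3 - 5/9 = g(\ell)/20 - w(\ell)/12 - 5/9$.
  A line contains $5$ of the $341$ points, so by \eqref{eq:total} the average equals
  \[
    \frac{5}{341} \Bigl( \frac{g(V)}{20} - \frac{T}{12} \Bigr) - \frac59
    = \frac{T(688/3 - T)}{64 \cdot 341} - \frac59
    \leq \frac{43^2}{9 \cdot 341} - \frac59 = \frac{16}{341} < \frac17,
  \]
  a contradiction.
\end{proof}

\subsection{Heavy points}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
  By Lemma~\ref{lem:integral} we can assume that $w$ and $t$ are integral, so condition (a) of
  Lemma~\ref{lem:basic} holds. We verify condition (b). Suppose that there are heavy points, and let $a$ be
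  one for which $g(a)$ is smallest. Every line $\ell$ through $a$ has $g(\ell) > 0$, so by \eqref{eq:line} it has
  $t(\ell) \notin \{0,1\}$ and $g(\ell) \geq 2q(q+1)$.

  \textbf{Step 1:} \emph{Some line through $a$ contains no other heavy point.}
  If $\ell$ contains $a$ and another heavy point, then $g(\ell) \geq 2g(a)$ by the choice of $a$, and so
  $g(\ell) - g(a) \geq g(\ell)/2 \geq q(q+1)$. If this held for all lines through $a$, then
  \[
    g(V) \geq q(q+1)(q^3+q^2+q+1) > q^4(q+2) > q^6/4,
  \]
  where the last inequality uses $q \leq 5$. This contradicts \eqref{eq:total}.

  \textbf{Step 2:} \emph{The weight $m = w(a)$ is $q^2$ or $1-q^2$.}
  Let $\ell$ be as in Step~1 and write $t = t(\ell)$. Then \eqref{eq:line} reads
  \[
    m(m-1) = q(q+1)\,t(t-1).
  \]
  As $q$ is a prime power, $m \equiv 0,1 \pmod q$. Moreover, $qt-m$ is the number of points of weight $1$
  on $\ell$, so $0 \leq qt-m \leq q$. This leaves three cases, and in each we can cancel $qt$ or $q(t-1)$:
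  \begin{itemize}
    \item $m = qt$. Then $m-1 = (q+1)(t-1)$, so $t = q$ and $m = q^2$.
    \item $m = q(t-1)+1$. Then $m = (q+1)t$, so $t = 1-q$ and $m = 1-q^2$.
    \item $m = q(t-1)$. Then $m-1 = (q+1)t$, so $t = -q-1$ and $m = -q^2-2q$. The other points of $\ell$
      have weight $1$, which contradicts Lemma~\ref{lem:diff}.
  \end{itemize}

  \textbf{Step 3:} \emph{There is no other heavy point.}
  If $m = q^2$, then all weights are non-negative by Lemma~\ref{lem:diff}. Every plane through $a$ has weight at
  most $q^2$, so all other points have weight $0$.
  If $m = 1-q^2$, then all weights are at most $1$ by Lemma~\ref{lem:diff}. A second heavy point $b$ would
  have negative weight, so $g(b) \geq g(a)$ would give $w(b) \leq 1-q^2$. A plane through $a$ and $b$ would then
  have weight at most $2(1-q^2) + (N-2) = 1+q-q^2 < 0$, which is impossible.

  By Lemma~\ref{lem:basic}, $f$ is basic.
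\end{proof}

\section{Grassmann graphs in higher dimension}\label{sec:higher}

The inductive step works for every prime power $q$.

\begin{lemma}\label{lem:step}
  Let $k \geq 2$ and $n-k \geq 3$. If $J_q(n-1,k)$ has only trivial Boolean degree $1$ functions,
  then so does $J_q(n,k)$.
\end{lemma}
\begin{proof}
  Let $f$ be a Boolean degree $1$ function on $J_q(n,k)$. Its restriction $f_H$ to the $k$-spaces of a hyperplane
  $H$ is a Boolean degree $1$ function with weights $w|_H$, and it is trivial by assumption.
  After complementing $f$ if necessary, $f_H$ is basic for one $H$. Then $w$ is integral on $H$, and hence
  everywhere by Lemma~\ref{lem:diff}. So \emph{every} $f_H$ is basic, and conditions (a) and (b) of
  Lemma~\ref{lem:basic} hold inside every hyperplane. Any line, and so any two points, lie in a hyperplane.
  Hence, (a) and (b) hold in $V$, and $f$ is basic.
\end{proof}

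\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The case $n=4$ is Theorem~\ref{thm:four}. The case $n=5$ is Theorem~\ref{thm:five} together with duality.
  For $n \geq 6$ we use induction on $n$. By duality we can assume that $k \leq n/2$, so $n-k \geq 3$.
  Then the induction hypothesis covers $J_q(n-1,k)$, and Lemma~\ref{lem:step} applies.
\end{proof}

\section{Future work}

Filmus and Ihringer~\cite{FI} conjecture that the case $n \geq 5$ of Theorem~\ref{thm:main} holds for every $q$.
By Lemma~\ref{lem:step}, or by~\cite{Filmus}, it is enough to treat $J_q(5,3)$.
Lemma~\ref{lem:identity} and the congruence $N \mid j(j-q^2)$ are valid for all $q$.
The size of the field enters only in two places: in solving this congruence and excluding its extra solutions
in Lemma~\ref{lem:integral}, and in the inequality of Step~1.
It would be interesting to know how far the line identity reaches beyond $q=5$.

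\end{document}
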